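\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz,float}
\usetikzlibrary{arrows.meta}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\smallskip\noindent\ignorespaces}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\rest}{\mathrm{rest}}

\title{The complete list of minimal nonplanar strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartell and Seymour asked which digraphs are minimal subject to being strongly-connected and nonplanar, and gave a necessary
condition on their underlying graphs. We determine these digraphs exactly. Up to subdivision, almost all of them are described
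by cyclic words in five letters, and the number with $n$ vertices and minimum degree at least three is asymptotic to
$\lambda^n/(2n)$, where $\lambda=2.451\ldots$. We also show that if the plane is replaced by any surface, or by any minor-closed
class, then the minimal strongly-connected obstructions have bounded path-width and are generated by a finite automaton.
\end{abstract}

\section{Introduction}

Which digraphs must be excluded to force a strong (that is, strongly-connected) digraph to be planar? Call $G$ a
{\em Kuratowski digraph} if it is strong and nonplanar, no proper subdigraph has both properties, and every vertex is incident with
at least three edges. A {\em directed subdivision} of a digraph is obtained by replacing edges by directed paths. The minimal
nonplanar strong digraphs are precisely the directed subdivisions of Kuratowski digraphs, since a strong subdigraph contains both or
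neither of the edges at a vertex of degree two.

The main theorem of Bartell and Seymour~\cite{BS} says that each Kuratowski digraph is a strong orientation of a graph of one of
seven types. As they point out, this leaves their question open, because it does not say which orientations are minimal. For the
richest type, the M\"obius chains, they report a criterion for the {\em existence} of a minimal orientation, but omit both its full
statement and its eight-page proof. Here we find all the Kuratowski digraphs. They come in three families (which overlap).

\begin{figure}[H]
\centering
\begin{tikzpicture}[rung/.style={-Stealth,line width=1.5pt},rim/.style={-Stealth},font=\small]
\begin{scope}
\draw[rung] (0,0)--(.7,1.3); \draw[rung] (.7,1.3)--(1.4,0); \draw[rim] (1.4,0)--(0,0);
\node[below] at (0,0) {$t$}; \node[above] at (.7,1.3) {$h=t'$}; \node[below] at (1.4,0) {$h'$};
\node at (.7,-.8) {$\tA$};
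\end{scope}
\begin{scope}[shift={(2.8,0)}]
\draw[rung] (0,0)--(0,1.3); \draw[rung] (1.4,1.3)--(1.4,0); \draw[rim] (0,1.3)--(1.4,1.3); \draw[rim] (1.4,0)--(0,0);
\node[below] at (0,0) {$t$}; \node[above] at (0,1.3) {$h$}; \node[above] at (1.4,1.3) {$t'$}; \node[below] at (1.4,0) {$h'$};
\node at (.7,-.8) {$\tB$};
\end{scope}
\begin{scope}[shift={(5.6,0)}]
\draw[rung] (.7,0)--(0,1.3); \draw[rung] (1.4,1.3)--(.7,0); \draw[rim] (0,1.3)--(1.4,1.3);
\node[below] at (.7,0) {$t=h'$}; \node[above] at (0,1.3) {$h$}; \node[above] at (1.4,1.3) {$t'$};
\node at (.7,-.8) {$\tC$};
\end{scope}
\begin{scope}[shift={(8.4,0)}]
\draw[rung] (0,0)--(0,1.3); \draw[rung] (1.4,1.3)--(1.4,0); \draw[rim] (0,1.3)--(1.4,1.3); \draw[rim] (0,0)--(1.4,0);
\node[below] at (0,0) {$t$}; \node[above] at (0,1.3) {$h$}; \node[above] at (1.4,1.3) {$t'$}; \node[below] at (1.4,0) {$h'$};
\node at (.7,-.8) {$\tD$};
\end{scope}
\begin{scope}[shift={(11.2,0)}]
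\draw[rung] (0,0)--(0,1.3); \draw[rung] (1.4,0)--(1.4,1.3); \draw[rim] (0,1.3)--(1.4,1.3); \draw[rim] (0,0)--(1.4,0);
\node[below] at (0,0) {$t$}; \node[above] at (0,1.3) {$h$}; \node[above] at (1.4,1.3) {$h'$}; \node[below] at (1.4,0) {$t'$};
\node at (.7,-.8) {$\tE$};
\end{scope}
\end{tikzpicture}
\caption{The five tiles. Rungs are thick.}\label{fig:tiles}
\end{figure}

The first family is made from the five {\em tiles} of Figure~\ref{fig:tiles}. Each has a {\em left rung} $t\to h$, a
{\em right rung} $t'\to h'$, and one or two {\em rim edges}:
\[
\begin{array}{lll}
\tA:\ t'=h,\ h'\to t; \qquad & \tB:\ h\to t',\ h'\to t;\qquad & \tC:\ h'=t,\ h\to t';\\[2pt]
\tD:\ h\to t',\ t\to h'; & \tE:\ t\to t',\ h\to h'.
\end{array}
\]
Given a cyclic word in these letters, take a tile for each letter, and identify the right rung of each tile with the left rung of
the next, respecting directions. The result is a {\em twisted band} if
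\begin{itemize}
\item the number of letters different from $\tE$ is odd, and some three rungs are pairwise vertex-disjoint;
\item no two consecutive letters both belong to $\{\tC,\tD,\tE\}$; and
\item if neither $\tD$ nor $\tE$ occurs, then no two consecutive letters are both $\tA$.
\end{itemize}

For the second family, take three vertices $a_1,a_2,a_3$, and do the following three times: join two of them by a new path of
length at least two, and join the third (the {\em hub} of the path) to each interior vertex of the path by an edge, called a
{\em spoke}. This graph, with any set of edges added within $\{a_1,a_2,a_3\}$, is a {\em triple fan}. To make a {\em triple difan},
direct the edges of each of the three paths alternately forwards and backwards; direct each spoke so that its end in the path is
neither a source nor a sink; and add a minimal set of directed edges within $\{a_1,a_2,a_3\}$ that makes the digraph strong.

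For the third, a {\em double wheel} consists of a cycle (the {\em rim}), two further vertices $x,y$ adjacent to each other, and
{\em spokes} joining each rim vertex to one or both of $x,y$. (This is more general than the double wheel of~\cite{BS}.) We record
the rim as a cyclic word, writing $X$ for a vertex adjacent to $x$ and not $y$, writing $Y$ for one adjacent to $y$ and not $x$, and
naming the common neighbours $z$ or $z_1,z_2,z_3$. A {\em run} is a maximal string of $X$'s or of $Y$'s, and a {\em single} is a
vertex that forms a run by itself.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{3.1cm}|p{3.9cm}|p{2.7cm}|p{3.7cm}}
 & rim word & free vertices & special edges & levels\\ \hline
1 & no $z$; $\ge4$ runs & the singles, if there are exactly four runs & none & one level\\ \hline
2 & no $z$; $\ge6$ runs & any two adjacent vertices $u,v$, of types $Y,X$ & $yu,uv,vx$ & $Y^*\mid u\mid v\mid X^*$\\ \hline
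3 & $zX^aY^bX^c$, $b\ge2$ & the singles & $xz$ & $z\mid\rest$, \ or \ $\rest\mid X^*$\\ \hline
4 & $z$, then $\ge4$ runs & singles in the 2nd and 3rd runs, if there are exactly four runs & $yz,zx$ &
 $Y^*\mid z\mid\rest$, \ or\newline $\rest\mid z\mid X^*$\\ \hline
5 & $z_1X^aY^bz_2$ & the singles & $xz_1,yz_2$ & $U\mid\rest\mid U'$, where\newline $U$ is $X^*$ or $\{z_1\}$,\newline
 $U'$ is $Y^*$ or $\{z_2\}$\\ \hline
6 & $z_1X^aY^bz_2X^c$ & the first run, if $a=1$ & $yz_2,z_2x,xz_1$ & $Y^*\mid z_2\mid\rest\mid z_1$\\ \hline
7 & $z_1z_2z_3$ & none & none & one level\\ \hline
8 & $z_1X^az_2z_3$ & none & $yz_3,xz_1,xz_2$ & $y\mid z_1,z_3\mid X^*\mid z_2$, \ or\newline $y\mid\rest\mid z_1,z_2$\\ \hline
9 & $z_1X^az_2Y^bz_3$ & none & $z_1x,xz_2,z_2y,yz_3$ & $z_1\mid X^*\mid z_2\mid Y^*\mid z_3$
\end{tabular}
\caption{The double diwheels. The exponents $a,b,c$ are positive integers.}\label{table}
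\end{table}

Fix a row of Table~\ref{table}. A vertex of type $X$ or $Y$ is {\em plain} unless the row lists it as {\em free}. Let $X^*$ consist
of $x$ and the plain vertices of type $X$, and define $Y^*$ similarly. The last column partitions the vertices into {\em levels},
ordered from left to right. A {\em double diwheel} is a strong orientation of a double wheel such that, for some row, the rim word is
as stated and
\begin{itemize}
\item each plain vertex is a source or a sink of the rim; and
\item the special edges go from left to right, and all other edges between different levels go from right to left.
\end{itemize}
For instance, row 7 gives the strong tournaments on five vertices. Our main result is:

\begin{thm}\label{main}
A digraph is a Kuratowski digraph if and only if it is a twisted band, a triple difan, a double diwheel, or the reverse of a double
diwheel.
\end{thm}

Thus a strong digraph is planar exactly when it contains no directed subdivision of one of these digraphs, and none of them can be
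left out. The description is explicit enough for counting:

\begin{thm}\label{count}
Up to isomorphism, there are $(1+o(1))\lambda^n/(2n)$ Kuratowski digraphs with $n$ vertices, where $\lambda=2.451\ldots$ is the
positive root of $\lambda^4=\lambda^3+2\lambda^2+3\lambda+2$.
\end{thm}

A description by words is not special to the plane. There is one for every surface, and more generally:

\begin{thm}\label{general}
Let $\mathcal C$ be a minor-closed class of graphs. The minimal strong digraphs whose underlying graphs are not in $\mathcal C$
have bounded path-width, and are generated by a finite automaton.
\end{thm}
(The last phrase is defined in section~\ref{sec:general}.)

We borrow several ideas from~\cite{BS}: the reduction to ``almost-planar'' graphs, the counting argument behind~\ref{cycle} (which
they relate to~\cite{RST}), the clean cuts of~\ref{tools}, and the ``active pairs'' used in section~\ref{sec:almost}. Our three
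families of underlying graphs parallel those in Gubser's classification of the 3-connected nonplanar graphs in which every edge can
be deleted or contracted to give a planar graph~\cite{Gubser,DFM}. A relative of~\ref{general} is the theorem of Feldmann and
Marx~\cite{FM} that minimal strong digraphs connecting a bounded number of terminals have bounded cutwidth.

Section~\ref{sec:cycles} contains the lemmas about strong digraphs that we need. In section~\ref{sec:almost} we find the possible
underlying graphs. We do this from scratch, because the list in~\cite{BS} needs two small corrections. The orientations are found in
sections~\ref{sec:bands} and~\ref{sec:wheels}, and the last two sections prove~\ref{count} and~\ref{general}.

\section{Cycles and cuts}\label{sec:cycles}

Graphs and digraphs are finite, and may have loops and parallel edges. Undirected terms such as path, cycle, degree and path-width,
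when applied to a digraph, refer to its underlying graph. When a path or cycle is traversed in a given direction, an edge traversed
from head to tail is {\em backward}. For $A\subseteq V(G)$, let $\delta(A)$ be the set of edges with exactly one end in $A$; it is a
{\em 2-cut} if $|\delta(A)|=2$. An edge $e$ of a strong digraph $G$ is {\em critical} if $G\setminus e$ is not strong, or equivalently,
if $e$ is the only edge leaving some set of vertices. The following refines~\cite[2.1]{BS}.

\begin{thm}\label{cycle}
Let $C$ be a cycle of a strong digraph $G$, with no edge in a 2-cut. Traverse $C$ in either direction. If some edge is backward,
then some backward edge is not critical. In particular, not all edges of $C$ are critical.
\end{thm}
\Proof
Let $n(e)>0$ be the number of directed cycles through an edge $e$, and take a backward edge $e$ with $n(e)$ minimum. Suppose that $e$
is the only edge leaving $A$. Then $n(e)$ is the sum of $n(f)$ over the edges $f$ entering $A$, and there are at least two such edges.
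Our traversal enters $A$ along $e$, so it leaves $A$ along one of these edges $f$. Then $f$ is backward and $n(f)<n(e)$, a
contradiction. This proves~\ref{cycle}.~\bbox

For a nonplanar graph or digraph $G$, we always write $F$ for the set of edges whose deletion leaves $G$ nonplanar, and $T$ for the
graph $(V(G),F)$. A cycle of $T$ is an {\em $F$-cycle}. As in~\cite{BS}, a graph is {\em almost-planar} if it is simple, 3-connected
and nonplanar, and has no $F$-cycle. The second statement below is essentially~\cite[3.1]{BS}.

\begin{thm}\label{reduce}
A strong nonplanar digraph $G$ with minimum degree at least three is a Kuratowski digraph if and only if every edge in $F$ is
critical. If so, its underlying graph is almost-planar.
\end{thm}
\Proof
``Only if'' is clear. If $G$ has a proper strong nonplanar subdigraph, then $G$ can be built from it by adding directed ears. The last
ear has no interior vertex, by the degree condition, and so it is a noncritical edge in $F$. This proves ``if''.

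Now let $G$ be a Kuratowski digraph, and let $K$ be a subdivision of $K_5$ or $K_{3,3}$ in $G$. If $\delta(A)$ is a 2-cut, we may
assume that $A$ contains no branch vertex of $K$. Replace $G[A]$ by a directed path in it from the edge entering $A$ to the edge
leaving $A$. The result is strong and nonplanar, so it equals $G$, contrary to the degree condition. Thus there is no 2-cut, and
by~\ref{cycle} there is no $F$-cycle. In particular the underlying graph is simple.

Suppose that $G\setminus S$ is disconnected, where $|S|\le2$. Some component $D$ contains no branch vertex of $K$. The edges with an end
in $D$ form a graph $J$ that has a vertex of degree at least three and at most two leaves, and so has a cycle. The edges of $K$ in
$J$, if any, form a path between the two vertices of $S$, and this can be rerouted in $J$ to avoid any given edge of the cycle. So
the cycle is an $F$-cycle, a contradiction. This proves~\ref{reduce}.~\bbox

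\begin{thm}\label{tools}
Let $G$ be a Kuratowski digraph.
\begin{enumerate}
\item[(i)] If all backward edges of a cycle belong to $F$, then it has no backward edge. In particular, a cycle with only one edge
outside $F$ is directed.
\item[(ii)] Each $e\in F$ is the only edge leaving some union $A$ of components of $T\setminus e$. (We call this a {\em clean cut}
for $e$.)
\item[(iii)] Let $v$ have degree three and be incident with exactly one edge $e\in F$. Suppose that another edge at $v$ has both ends
in the same component of $T$. Then $e$ is the only edge leaving $v$ or the only edge entering $v$.
\end{enumerate}
\end{thm}
\Proof
Statement (i) follows from~\ref{cycle} and~\ref{reduce}. For (ii), let $A$ be the set of vertices that can be reached from the tail of $e$ by
a path of $G\setminus e$ with all its backward edges in $F$. By (i), the head of $e$ is not in $A$, and so $A$ is as required.

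For (iii), by reversing all edges we may assume that $e$ leaves $v$. Suppose that another edge $f$ leaves $v$. Let $S$ be the
component of $T$ containing $v$, and follow a directed cycle through $f$, starting from $v$, until it first returns to $S$, at $s$ say.
If $s=v$, then both edges at $v$ other than $e$ have an end outside $S$, contrary to hypothesis. So $s\ne v$, and the path of $S$
from $s$ to $v$ completes a cycle in which $e$ is backward, contrary to (i). This proves~\ref{tools}.~\bbox

\section{Almost-planar graphs}\label{sec:almost}

Two chords of a cycle {\em cross} if their four ends are distinct and alternate around it, and are {\em parallel} if they neither
cross nor share an end. Let us say a graph is a {\em full M\"obius chain} if it has a Hamilton cycle such that no two chords are
parallel, some three chords pairwise cross, and all chords belong to $F$. In this section we prove:

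\begin{thm}\label{almost}
Every almost-planar graph is a full M\"obius chain, a triple fan, or a double wheel.
\end{thm}

Throughout the section, $G$ is almost-planar. A {\em frame} is a subgraph of $G$ that is a subdivision of $K_{3,3}$. We denote its two
{\em sides} of branch vertices by $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and its {\em branch} between $a_i$ and $b_j$ by $P_{ij}$.
Edges not in the frame are {\em extra}; they belong to $F$. Hall~\cite{Hall} proved that $K_5$ is the only simple 3-connected
nonplanar graph with no subdivision of $K_{3,3}$. Since $K_5$ is a double wheel, we may assume that $G$ has a frame.

\begin{thm}\label{frame}
Let $K$ be a frame. If $Q$ is a path of extra edges that meets $K$ exactly in its two ends, then these ends do not lie in one branch,
and do not lie in the interiors of two branches with a common end. Moreover, $V(K)=V(G)$.
\end{thm}
\Proof
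In either excluded case, let $R$ be the path joining the ends of $Q$ within the branch or pair of branches. Each edge of $R$ is
avoided by a frame in $K\cup Q$, so $Q\cup R$ is an $F$-cycle, which is impossible.

Suppose that $D$ is a component of $G\setminus V(K)$. It has three neighbours $u_1,u_2,u_3$ in $K$, and by the first statement we
can label $K$ so that $u_i\in V(P_{ii})\setminus\{b_i\}$ for each $i$. Contracting $D$, and the subpath of each $P_{ii}$ from $a_i$
to $u_i$, yields a subdivision of $K_{3,4}$. This remains nonplanar when any edge is deleted, and so the six branches $P_{ij}$ with
$i\ne j$ form an $F$-cycle, a contradiction. This proves~\ref{frame}.~\bbox

Let $V_8$ be the graph formed by an eight-vertex cycle and four pairwise crossing chords.

\begin{thm}\label{V8}
If $G$ contains a subdivision of $V_8$, then $G$ is a full M\"obius chain.
\end{thm}
\Proof
The subdivision consists of a cycle $C$ and four paths, and $C$ with any three of the paths is a frame. By~\ref{frame}, $C$ is a
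Hamilton cycle and the paths are chords. Every chord is avoided by one of these frames, and so belongs to $F$. Let
$e_i=p_ip_{i+4}$ $(0\le i\le3)$ be any four pairwise crossing chords, where $p_0,\ldots,p_7$ are in order on $C$. Write $C[p,q]$ for
the path of $C$ from $p$ to $q$ in this order.

\step{1}{No chord is parallel to any $e_i$.}
Suppose that $uv$ is a chord, where $p_0,u,v,p_4$ are distinct and in order. Applying~\ref{frame} to the frames with chords
$e_0,e_1,e_2$ and $e_0,e_2,e_3$ shows that $u$ is in $C[p_0,p_1]$ and $v$ is in $C[p_3,p_4]$. The frame with chords $e_0,e_1,e_3$
shows that $(u,v)\ne(p_1,p_3)$, so by symmetry we assume that $u\ne p_1$. Now the cycle $C[v,u]+uv$, with the three paths
$e_0$, $C[u,p_1]+e_1$ and $C[p_2,v]+e_2$, is a frame using no edge of $C[p_1,p_2]$. The cycle $C[p_0,p_4]+e_0$, with the paths $uv$,
$C[p_4,p_5]+e_1$ and $C[p_6,p_0]+e_2$, is a frame using no edge of $C[p_5,p_6]$. Hence $C[p_1,p_2]$, $C[p_5,p_6]$, $e_1$ and $e_2$
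form an $F$-cycle, a contradiction. This proves (1).

\medskip
Suppose that chords $g,g'$ are parallel. By (1), neither belongs to a set of four pairwise crossing chords, so each of them shares an
end with two of $e_0,\ldots,e_3$. By (1) again, each has the form $p_ip_{i+3}$, with subscripts modulo 8. So we may assume that $g=p_0p_3$
and $g'=p_4p_7$. But then $g,e_3,g',e_0$ form an $F$-cycle. This proves~\ref{V8}.~\bbox

\noindent{\bf Proof of \ref{almost}.}\ \
We may assume that $G$ contains no subdivision of $V_8$. Then no extra edge joins the interiors of two disjoint branches, and so
by~\ref{frame}, for every frame, each extra edge is incident with a branch vertex.

Given a frame, say that $a_i$ {\em pulls} $b_j$ if $a_i$ has a neighbour $u$ in the interior of $P_{i'j}$ for some $i'\ne i$; and
similarly with the sides exchanged. Then we call $a_i$ {\em active}, and $u$ a {\em witness}. Every vertex in the interior of a branch
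is a witness for some active vertex, since it has degree at least three. Replacing $P_{ij}$ by the edge $a_iu$ gives a new frame, with
$u$ in the role of $b_j$; we call this {\em moving $b_j$ to $u$}. The new frame is spanning, so $P_{ij}$ is a single edge, and it
belongs to $F$. In the new frame $a_i$ pulls $u$, with witness $b_j$.

\step{1}{In any frame, no vertex is pulled by two vertices; no active vertex is pulled; and two pulled vertices on the same side are
nonadjacent.}
Suppose that $a_1,a_2$ both pull $b_1$. Then $P_{11},P_{21}$ are edges, so their witnesses $u_1,u_2$ lie in $P_{31}$; say $u_1$ is at least as
close to $b_1$ as $u_2$. Move $b_1$ to $u_1$. The branch between $a_2$ and $u_1$ has length at least two, and yet $a_2$ either pulls
$u_1$ or is adjacent to it, which is impossible. Next, if $b_1$ is both pulled and active, then after moving $b_1$, the edge from $b_1$ to its own
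witness is incident with no branch vertex. Finally, if $b_1,b_2$ are pulled and adjacent, then after moving both, the same is true
of $b_1b_2$. This proves (1).

\step{2}{We may assume that in every frame, each side is incident with an extra edge.}
Suppose that no extra edge is incident with $b_1$, $b_2$ or $b_3$. If $b_j$ is not pulled, the three branches at $b_j$ are edges. If
$b_j$ is pulled by $a_i$, then $P_{ij}$ is an edge, and by (1) each interior vertex of the other two branches at $b_j$ is incident with just one
extra edge, which goes to $a_i$. So $G$ is a triple fan. This proves (2).

\step{3}{If some frame has two active vertices on the same side, then $G$ is a full M\"obius chain.}
By (1) we may assume that $a_1$ pulls $b_1$ and $a_2$ pulls $b_2$. By moving $b_1$ and $b_2$ if necessary, we may assume that they
have witnesses in $P_{31}$ and $P_{32}$ respectively. By (1), $b_1,b_2$ are nonadjacent and not active. If $b_1b_3$ is an edge, then
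after moving $b_1$ to a witness in $P_{31}$, the active vertex $a_2$ is pulled by $b_3$, contrary to (1). Similarly $b_2b_3$ is not an
edge. So by (2), $b_3$ is active. By (1), $b_3$ pulls $a_3$, and there are no pulls other than these three.

Hence $P_{11},P_{22},P_{33}$ are edges in $F$. The other six branches form a Hamilton cycle, passing through
$a_1,b_2,a_3,b_1,a_2,b_3$ in order, and all its chords are in $F$. Each chord joins $a_1$ to $P_{31}\cup P_{21}$, or $a_2$ to
$P_{12}\cup P_{32}$, or $b_3$ to the interior of the path $P_{32}\cup P_{31}$. So if two chords are parallel, we may assume by
symmetry that they are $a_1u$ and $b_3v$, where $v$ is in the interior of $P_{31}$, and $u\in V(P_{31})$ is closer to $a_3$ than $v$
is. Move $a_3$ to $v$. Then both $a_1$ and $a_2$ pull $b_2$, contrary to (1). This proves (3).

\medskip
We assume from now on that no frame has two active vertices on the same side.

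\step{4}{If some frame has two active vertices, then $G$ is a double wheel or a full M\"obius chain.}
Let them be $a_1,b_1$. Neither is pulled, so the five branches at $a_1$ or $b_1$ contain no witnesses and are edges. Thus $G$ is a
double wheel with $\{x,y\}=\{a_1,b_1\}$, unless some extra edge is incident with neither. So we assume that $a_2a_3$ is an edge.
Let $u$ be any witness for $b_1$; by symmetry, $u\in V(P_{22})$. After moving $a_2$ to $u$, $a_3$ pulls $b_3$, and so
$a_3b_3\in F$ and $a_1$ is no longer active. Hence, in the original frame, $u$ is the only witness for $a_1$. Since $u$ was arbitrary,
it is also the only witness for $b_1$, and $|V(G)|=7$. The edges of the Hamilton path $b_2a_1ub_1a_2a_3b_3$ are all in $F$, so there
are no further extra edges. These six edges are the chords of the cycle $a_1b_1a_3b_2ua_2b_3a_1$, and each joins two vertices at
distance three on it. So $G$ is a full M\"obius chain. This proves (4).

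\medskip
We may therefore assume that every frame has at most one active vertex. Take a frame. If it has none, then $|V(G)|=6$. The extra
edges form a forest, so we may assume that they are all incident with $a_1$ or $b_1$, and $G$ is a double wheel. So let $a_1$ pull
$b_1$. By (2), two of $b_1,b_2,b_3$ are adjacent. Neither is pulled, since moving it would make the other active as well as $a_1$. So
they are $b_2,b_3$. Consequently all branches except $P_{21},P_{31}$ are edges. The path $P=P_{21}\cup P_{31}$ has at least two
interior vertices, and each of them has degree three and is joined to $a_1$ by an edge in $F$. Let $c,c'$ be consecutive interior
vertices of $P$. If $a_2a_3$ is an edge, then $G\setminus cc'$ contains a subdivision of $K_5$ with branch vertices
$a_1,a_2,a_3,b_2,b_3$, and the triangle $a_1cc'$ is an $F$-cycle. So $a_2a_3$ is not an edge, and $G$ is a double wheel with
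$\{x,y\}=\{a_1,b_2\}$. This proves~\ref{almost}.~\bbox

Here are the two corrections to~\cite{BS} mentioned earlier. First, the last argument shows that the ``scallops'' of that paper with
more than six vertices are not almost-planar. Second, its definitions leave out some triple fans, such as the one with paths of
lengths $3,3,2$, all with hub $a_3$, together with the edge $a_1a_2$. This graph does underlie a triple difan: direct the fans so that
$a_1$ is a source and $a_2$ is a sink, and add $a_2\to a_1$.

\section{Twisted bands}\label{sec:bands}

Regard each tile as a polygon. In $\tA,\tB,\tC,\tD$ the two rungs point the same way around the polygon, and in $\tE$ they point
opposite ways. So the parity condition in the definition of a twisted band says exactly that the tiles form a M\"obius band. Its
boundary, the {\em rim}, is a Hamilton cycle, and any two disjoint rungs cross.

\begin{thm}\label{bandif}
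Every twisted band $G$ is a Kuratowski digraph.
\end{thm}
\Proof
The rim and three disjoint rungs form a subdivision of $K_{3,3}$, and all degrees are at least three. The tiles $\tA,\tB,\tC$ are
directed cycles, so each maximal sequence of consecutive such tiles forms a strong subdigraph. Every rung is in such a sequence,
and each tile $\tD$ or $\tE$ has its rim edges directed from one sequence to the next. So $G$ is strong.

Let $e$ be a rim edge. Cutting the band at the tile containing $e$ leaves a strip, with all its vertices on its boundary. We recover
$G\setminus e$ from the strip by adding one edge or identifying two vertices, so $e\notin F$. By~\ref{reduce}, it remains to show
that each rung $t\to h$ is critical. Let the tiles on its left and right be $L$ and $R$.

If $L\ne\tA$ and $R\in\{\tA,\tB\}$, the rung is the only edge leaving $t$. If $L\in\{\tA,\tB\}$ and $R\ne\tA$, it is the only edge
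entering $h$. The only other possibility is $L=R=\tA$, and then there is a tile $M$ equal to $\tD$ or $\tE$. Cut the band at $M$, and
let $S$ be the set of ends of the rungs strictly to the left of $t\to h$ in the resulting strip. Then $t\in S$ and $h\notin S$. The
other edges of $\delta(S)$ are the rim edges of $L$, $R$ and $M$, and all four enter $S$. This proves~\ref{bandif}.~\bbox

\begin{thm}\label{bandonlyif}
If the underlying graph of a Kuratowski digraph $G$ is a full M\"obius chain, then $G$ is a twisted band.
\end{thm}
\Proof
Let the Hamilton cycle have vertices $c_i$ in order, with subscripts modulo $n$. Let $\Lambda$ be the set of pairs of integers $(i,j)$ such that
$i<j<i+n$ and $c_ic_j$ is a chord. Since no two chords are parallel, $\Lambda$ is totally ordered coordinatewise. Every integer
occurs in each coordinate, so consecutive members of $\Lambda$ differ by $(1,0)$, $(0,1)$ or $(1,1)$. The chords are the orbits of
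the order-preserving bijection $(i,j)\mapsto(j,i+n)$ of $\Lambda$. Thus the chords are cyclically ordered, and consecutive chords lie in a
triangle or quadrilateral whose other edges are in the Hamilton cycle. These polygons form a M\"obius band, with the chords as rungs.

By~\ref{tools}(i), every triangle is a directed cycle, and so is every quadrilateral whose rim edges point opposite ways along the
band. Each remaining quadrilateral has both rim edges pointing the same way along the band. This way is the same for all of them,
since otherwise the rim edges of two of them would form a directed cut. Read the band in that direction (in either direction, if there are
no such quadrilaterals). Then every polygon is one of the five tiles, and the first condition in the definition holds.

In every tile, the two rungs either share a vertex or are joined by a rim edge directed from the left rung to the right. In
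$\tC,\tD,\tE$ we can pass in this way from the tail of the left rung to the right rung, and also from the left rung to the head of
the right rung. Suppose that a rung $t\to h$ lies between two tiles in $\{\tC,\tD,\tE\}$. Going once around the band, using
other rungs in either direction as needed, we obtain a path from $t$ to $h$ that avoids this rung and has no backward rim edge.
With the rung it forms a cycle violating~\ref{tools}(i). So the second condition holds. If $\tD,\tE$ do not occur, the same applies when
we read the band in the other direction. This exchanges $\tA$ and $\tC$, and so the third condition holds. This
proves~\ref{bandonlyif}.~\bbox

\section{Triple fans and double wheels}\label{sec:wheels}

\begin{thm}\label{fans}
The Kuratowski digraphs whose underlying graphs are triple fans are precisely the triple difans.
\end{thm}
\Proof
A triple fan has minimum degree at least three, and its three paths, with one spoke for each, form a subdivision of $K_{3,3}$. No edge
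of the three paths is in $F$. To see this, note that deleting such an edge splits its fan into pieces that can be drawn alongside the
edges of a triangle $a_1a_2a_3$, and the other two fans can be drawn inside and outside the triangle. In a triple difan the spokes
and the added edges are critical by construction, so it is a Kuratowski digraph by~\ref{reduce}.

Conversely, take a Kuratowski orientation of a triple fan. If one of the paths has at least two interior vertices, then its spokes are in
$F$, and the path alternates by~\ref{tools}(iii). If it has just one interior vertex $v$, then some edge is the only edge entering or
the only edge leaving $v$, and we may regard that edge as the spoke. The edges within $\{a_1,a_2,a_3\}$ are in $F$ and so are
critical. Hence we have a triple difan. This proves~\ref{fans}.~\bbox

For double wheels, we first find $F$. The graphs in row 2 of Table~\ref{table} also appear in row 1.

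\begin{thm}\label{wheelF}
The double wheels in Table~\ref{table} are nonplanar, and in each row except row 2, $F$ consists of the special edges and the spokes at plain
vertices. Up to symmetry, every almost-planar double wheel is either a triple fan or in the table.
\end{thm}
\Proof
Deleting $xy$ or a rim edge leaves a planar graph. Deleting a spoke either erases a letter $X$ or $Y$ from the word, or changes a
$z$ to $X$ or $Y$. A graph of this form is nonplanar if and only if $x,y$ have three common neighbours, or four distinct rim vertices in
cyclic order are adjacent to $x,y,x,y$ respectively. (These give subdivisions of $K_5$ and $K_{3,3}$. Otherwise the stars at $x$ and $y$ are
non-overlapping bridges of the rim, and both can be drawn inside it, together with $xy$.) Thus, if $w,w'$ denote possibly empty words
in $X,Y$:
\begin{itemize}
\item a word with no $z$ is nonplanar if and only if it has at least four runs;
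\item $zw$ is nonplanar if and only if $w$ has at least three runs;
\item $z_1wz_2w'$ is nonplanar if and only if $w$ or $w'$ has at least two runs, or they share a letter;
\item a word with at least three $z$'s is nonplanar.
\end{itemize}
The first statement is read off from these four rules.

Now take an almost-planar double wheel. Call a common neighbour of $x,y$ {\em heavy} if both its spokes are in $F$. At most one vertex
is heavy, since there is no $F$-cycle. So there are at most three common neighbours. If there is at most one, we obtain rows 1, 3
and 4, and the words $zX^aYX^c$. The latter are triple fans, with all three hubs equal to $x$.

Suppose that the word is $z_1wz_2w'$. Deleting the four spokes at $z_1,z_2$ in turn leaves a $z$ followed by $wXw'$, $wYw'$, $w'Xw$ or $w'Yw$.
So if $w$ or $w'$ has at least three runs, or both have two, then $z_1,z_2$ are both heavy. If each has at most one run, then the word is
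$z_1X^az_2X^c$ up to symmetry, a triple fan. The remaining words are those of rows 5 and 6.

Finally, suppose that there are three common neighbours. An $X$ between $z_i$ and $z_j$ puts $xz_i$, $xz_j$ and $yz_k$ in $F$, where
$\{i,j,k\}=\{1,2,3\}$; and similarly for $Y$. Since at most one vertex is heavy, none of the three intervals contains both letters, and
no letter is in two intervals. This gives rows 7, 8 and 9, and proves~\ref{wheelF}.~\bbox

\begin{thm}\label{wheels}
Every double diwheel is a Kuratowski digraph. Conversely, if the underlying graph of a Kuratowski digraph $G$ is in
Table~\ref{table}, then $G$ or its reverse is a double diwheel.
\end{thm}
\Proof
In a double diwheel, the spoke at each plain vertex is critical. Each special edge is the only edge leaving some initial sequence of
levels, except that in the second option of row 8, $xz_i$ is instead the only edge entering $z_i$ $(i=1,2)$. So the first statement
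follows from~\ref{wheelF} and~\ref{reduce}.

For the converse, we may reverse $G$ whenever convenient. By~\ref{wheelF}, each of $X^*,Y^*$ is the vertex set of a star of $T$.

\step{1}{The converse holds if $x,y$ have no common neighbour.}
Define plain vertices as in row 1. We may assume that some plain vertex $v$ is neither a source nor a sink of the rim. By~\ref{tools}(iii),
every such vertex is a single. So there are at least six runs, and $T$ has two components, with vertex sets $X^*,Y^*$. We may assume
that $v$ has type $X$ and $v\to x$. A clean cut for $vx$ contains the out-neighbour of $v$ on the rim, and so equals
$Y^*\cup\{v\}$. Hence the only edge from $Y^*$ to $X^*$ is the rim edge $u\to v$ entering $v$. Every single that is not a source or sink of the
rim is incident with an edge from $Y^*$ to $X^*$, and so is $u$ or $v$.

Let $u'$ be the other neighbour of $u$ on the rim. If $u'\in Y^*$, then $u\to u'$ by~\ref{tools}(iii). Thus in any case $yu$ is the only
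edge that can leave $Y^*\setminus\{u\}$, and so $y\to u$. Declaring $u,v$ free, we obtain row 2. This proves (1).

\medskip
In rows 3--9, each plain vertex has a neighbour on the rim in the same component of $T$, and so is a source or sink of the rim
by~\ref{tools}(iii). It remains to find the levels. We use the following observation. Let $e$ be the only edge leaving $A$, and let
$d$ be a vertex of degree three, not incident with $e$, with two neighbours on the other side of the cut. Then $e$ is still the only
edge leaving $A$ after we {\em shift} $d$ to that side. Indeed, if $d\notin A$ say, then both edges between $d$ and these neighbours leave $d$, so
its third edge enters $d$.

\medskip\noindent{\em Row 3.} We may assume that $z\to x$; take a clean cut for this edge. Each free vertex is adjacent to $z$, to $x$ and to a
vertex of $Y^*$, so can be shifted to the side containing $Y^*$. Then one side is $\{z\}$ or $X^*$, as required.

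\medskip\noindent{\em Row 4.} By~\ref{tools}(i) we may assume that $y\to z\to x\to y$. The rim neighbours of $z$ are plain, so
by~\ref{tools}(i), a rim edge at $z$ goes from $X^*$ to $z$ or from $z$ to $Y^*$. A clean cut for $yz$ has $Y^*$ on one side and
$X^*\cup\{z\}$ on the other. If there are two free vertices, they are adjacent and each has a neighbour in both $X^*$ and $Y^*$, so we can
shift them to the same side. This gives one of the two options.

\medskip\noindent{\em Row 5.} A clean cut for $xz_1$ has $Y^*\cup\{z_2\}$ on one side. We can shift to this side the free vertex of
type $Y$, and then the free vertex of type $X$, if they exist. So, reversing $G$ if necessary, $xz_1$ is the only edge leaving some
$U\in\{X^*,\{z_1\}\}$. Similarly $yz_2$ is the only edge leaving or the only edge entering some $U'\in\{Y^*,\{z_2\}\}$. Since
$x,y,z_1,z_2$ are pairwise adjacent, some edge joins $U$ and $U'$. It enters $U$, and so $yz_2$ is the only edge entering $U'$.

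\medskip\noindent{\em Rows 6 and 9.} The special edges form a path with adjacent ends. By~\ref{tools}(i) this path is directed, and we may
assume that it goes from left to right. All vertices that are not free lie in one component of $T$. Each edge outside $F$ between two of them
forms a directed cycle with a path of $T$, and so goes from right to left if it joins different levels. Suppose that there is a free
vertex $d$ (in row 6). Its neighbours are $z_1$, $x$ and some $d'\in Y^*$. If $d'\to d$, then $d\to x$ or $d\to z_1$, and these two edges
with a path of $T$ form a cycle in which $yz_2$ is backward, contrary to~\ref{tools}(i). So $d\to d'$. If $d\to z_1$, then $x\to d$,
and $xz_1$ is not critical. So $z_1\to d$, as required.

\medskip\noindent{\em Rows 7 and 8.} In row 7 there is nothing to prove. In row 8, $T$ has two components, one of which is the edge $yz_3$, and
there is an automorphism of the underlying graph exchanging $y$ and $z_3$. By taking a clean cut, we may therefore assume that $yz_3$ is the only edge
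leaving $y$. Let $s\in\{x,z_1,z_2\}$ be an out-neighbour of $z_3$. For each $s'\in\{x,z_1,z_2\}$ we have $s'\to y\to z_3\to s$, so
by~\ref{tools}(i) the path of $T$ from $s$ to $s'$ is directed away from $s$. Hence $s$ is unique, and by symmetry we may assume that it is $z_1$ or $x$.
This fixes the directions of all edges among $x,y,z_1,z_2,z_3$, and~\ref{tools}(i) fixes those of the rim edges between $X^*$ and
$z_1,z_2$. We obtain the first option if $s=z_1$, and the second if $s=x$. This proves~\ref{wheels}.~\bbox

Now~\ref{main} follows. The ``if'' part is given by~\ref{bandif}, \ref{fans} and~\ref{wheels}. For ``only if'', the underlying graph is a
full M\"obius chain, a triple fan or a graph in Table~\ref{table}, by~\ref{reduce}, \ref{almost} and~\ref{wheelF}; and we
apply~\ref{bandonlyif}, \ref{fans} or~\ref{wheels} accordingly.

\section{Counting}

\noindent{\bf Proof of \ref{count}.}\ \
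There are $O(n^2)$ triple difans with $n$ vertices. There are $O(n2^n)$ double diwheels, since once the rim word and the free vertices
are chosen, at most four rim vertices are not plain, and only boundedly many orientations remain. So it suffices to count twisted
bands.

Give $\tA,\tC$ weight one and $\tB,\tD,\tE$ weight two, so that the number of vertices is the weight of the word. There are
$O(n^32^n)$ words of weight $n$ with at most three letters of weight two, and $O((1+\sqrt2)^n)$ with no $\tD$ or $\tE$. Since
$1+\sqrt2<\lambda$, we can ignore these. For all other words there are four pairwise disjoint rungs, so in a twisted band $F$ is the set of
rungs. Then the digraph determines the rim, the tiles (as in the proof of~\ref{bandonlyif}) and the direction of reading, and hence
determines the cyclic word.

Thus we must count cyclic sequences of {\em blocks}, with an odd number of letters different from $\tE$, where a block is $\tA$ or
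$\tB$ followed by at most one of $\tC,\tD,\tE$. The generating function for blocks is
\[ g(s)=(s+s^2)(1+s+2s^2)=s+2s^2+3s^3+2s^4. \]
Cyclic sequences of blocks with one unit of weight marked have generating function $sg'(s)/(1-g(s))$. Its $n$th coefficient is
$(1+o(1))\lambda^n$, since $1/\lambda$ is a simple zero of $1-g$ and is the only zero of least modulus. If each letter other than $\tE$ is
given sign $-1$, then $g$ is replaced by $s^3-s$, which has modulus less than one for $|s|\le1/2$. So the signed count is $O(2^n)$, and
asymptotically half the sequences have the right parity. Each cyclic word has $n$ different markings, apart from $O(n\lambda^{n/2})$
periodic words. This proves~\ref{count}.~\bbox

\section{Other surfaces}\label{sec:general}

A {\em linkage} is a subgraph whose components are paths. It is {\em unique} if no other linkage in the graph joins the same pairs of
ends. We need three theorems of Robertson and Seymour:
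\begin{itemize}
\item For every forest $B$, the graphs with no $B$ minor have bounded path-width~\cite{GM1}.
\item Every minor-closed class has finitely many excluded minors, and hence is defined by excluding subdivisions of finitely many
graphs~\cite{GM20}.
\item If a graph has a unique linkage with $p$ components that contains every vertex, then its path-width is bounded by a function
of $p$ (\cite{GM21}; this form is also stated in~\cite[Theorem 2]{AK}).
\end{itemize}

\begin{thm}\label{width}
For every graph $H$ there exists $w$ such that, if a digraph $G$ is minimal subject to being strong and containing a subdivision of
$H$ in its underlying graph, then $G$ has path-width at most $w$.
\end{thm}
\Proof
We may assume that $H$ is non-null. ``Bounded'' will mean bounded in terms of $H$. Let $K$ be a subdivision of $H$ in $G$, and let $R$ be the set of
vertices that represent $V(H)$. Suppress all vertices of degree two outside $R$; this changes the path-width by at most two. Now all
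vertices outside $R$ have degree at least three, and $G$ is minimal subject to being strong and containing a subdivision of $H$
with $V(H)$ represented by $R$. Call an edge {\em avoidable} if some such subdivision does not use it. Avoidable edges are critical.
As in the proof of~\ref{reduce}, every 2-cut has vertices of $R$ on both sides. A {\em class} is a maximal set of vertices no two of
which are separated by a 2-cut.

\step{1}{$|\delta(W)|$ is bounded for each class $W$, and it suffices to bound the path-width of each $G[W]$.}
For distinct $r,r'\in R$, the sets $A$ with $r\in A$, $r'\notin A$ and $|\delta(A)|=2$ are closed under union and intersection, by
submodularity. Take a maximal chain $A_1\subset\cdots\subset A_m$ of them, put $A_0=\emptyset$ and $A_{m+1}=V(G)$, and call the sets
$A_i\setminus A_{i-1}$ {\em slices}. No such set $A$ splits a slice, since otherwise $(A\cap A_i)\cup A_{i-1}$ would extend the chain.
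So each class is an intersection of slices, one for each pair $r,r'$. Each slice $S$ has $|\delta(S)|\le4$, which gives the first claim.

For any subgraph of $G$, we can concatenate path-decompositions of its intersections with the slices, adding to the bags for the
$i$th slice the ends in $A_{i-1}$ of $\delta(A_{i-1})$ and the ends in $A_i$ of $\delta(A_i)$. This increases the width by at most
four. Doing so for each pair $r,r'$ in turn proves (1).

\medskip
Fix a class $W$. No edge of $G[W]$ is in a 2-cut, so by~\ref{cycle}, $G[W]$ has no cycle of avoidable edges. Let $R'$ be the set of
vertices of $W$ that are in $R$ or incident with $\delta(W)$. Then $|R'|$ is bounded, so it is enough to bound the path-width of
$J=G[W\setminus R']$. Let $L=K\cap J$. This is a linkage, and each of its paths is joined to $R'$ by an edge of $K$, so its number $p$ of
paths is bounded. Let $c=p+|R'|$.

\step{2}{$L$ is unique in $J$, and each component of $J\setminus V(L)$ has at most $c$ vertices.}
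Another linkage $L'$ joining the same pairs could replace $L$ in $K$. Then the edges in exactly one of $L,L'$ would be avoidable, and
would form a nonempty subgraph with all degrees even, and so contain a cycle. Thus $L$ is unique. Let $D$ be a component of
$J\setminus V(L)$. All edges incident with $D$ are avoidable, so $D$ is a tree, and no two edges of $\delta(V(D))$ have the same end
outside $D$. Since $L$ is unique, no two end in the same path of $L$. So $|\delta(V(D))|\le c$. Since all vertices of $D$ have degree at least three
in $G$, it follows that $|V(D)|\le c$. This proves (2).

\medskip
Let $B$ be a tree in $J$ with maximum degree at most three. If $B$ is disjoint from $L$, it has at most $c$ vertices. Otherwise, in
$B\cup L$, contract each component of $B\setminus V(L)$ into a vertex of $L$ adjacent to it in $B$. In the resulting graph $M$, the
linkage $L$ contains every vertex, and it is unique, because any other would lift to $J$. So $M$ has bounded path-width. Each vertex of
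$M$ represents at most $3c+1$ vertices, and so $B$ has bounded path-width.

Complete binary trees have unbounded path-width, and a graph that contains one as a minor contains a subdivision of it. Hence $J$
excludes some complete binary tree of bounded size as a minor, and so has bounded path-width. This proves~\ref{width}.~\bbox

Finally we explain the automaton in~\ref{general}. Take $w+1$ registers, and the finite alphabet of instructions ``put a new vertex in
register $i$'' and ``add an edge from the vertex now in register $i$ to the vertex now in register $j$''. The digraphs built by words in this
alphabet are exactly those of path-width at most $w$. A set of digraphs is {\em generated by a finite automaton} if, for some $w$, it is
the set built by the words of a regular language.

\bigskip
\noindent{\bf Proof of \ref{general}.}\ \
Let $\mathcal C$ be defined by excluding subdivisions of $H_1,\ldots,H_k$. Each digraph in question satisfies the hypothesis
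of~\ref{width} for some $H_i$, so they all have path-width at most some $w$. The rest is a standard argument. The vertices and edges built by
a word correspond to its positions, and the tail and head of an edge are first-order definable from the word. Being strong, and containing a
subdivision of some $H_i$, can be expressed by quantifying over sets of vertices and edges, and so can minimality with these
properties. Thus the words that build our digraphs form a language definable in monadic second-order logic, and every such language is
regular by B\"uchi's theorem~\cite{Buchi}. This proves~\ref{general}.~\bbox

\end{document}
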